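\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\B{\mathbb B}
\def\RP{\R P}\def\CP{\C P}\def\SO{\operatorname{SO}}
\def\cp{\mathcal P}\def\ch{\mathcal P^{\rm Ch}}
\def\cU{\mathcal U}\def\cS{\mathcal S}\def\eps{\varepsilon}

\begin{document}

\title{The isotopy problem for Lagrangians of Oakley--Usher type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an Oakley--Usher Lagrangian in the complex quadric is smoothly, Lagrangian or Hamiltonian isotopic to its Chekanov counterpart. Brendel and Piccirilli asked whether the Lagrangians of type $(1,m)$, with $m\geq3$ odd, are Lagrangian isotopic. We prove that they are. They are even Hamiltonian isotopic when both are monotone, and for no other sizes. We also solve the smooth isotopy problem in $T^*S^n$ and $T^*\RP^n$, and we displace the monotone Oakley--Usher Lagrangian of type $(1,m)$ in the quadric for every $m\geq2$.
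\end{abstract}

\maketitle

\section{Introduction}

The Clifford and Chekanov tori in $\R^4$ have the same classical invariants but are not Hamiltonian isotopic \cite{Che96}. Both are lifts of circles from one reduced plane, and only the first circle surrounds the singular point \cite{EP97,CS10}. Brendel--Piccirilli \cite{BP1} carried this picture over to the Lagrangians of Oakley--Usher \cite{OU16}, most of which are not tori, and compared each of them with a Chekanov counterpart. In the quadric their comparison leaves an infinite family undecided. We settle that family and complete the comparison.

\subsection{Main results}
Let $0\leq k\leq m$, $m>0$ and $n=k+m+1$. The group $G=\SO(k+1)\times\SO(m+1)$ acts on $T^*S^n$. Away from the zero section, its reduced space at level zero is a half-cylinder. The \emph{Oakley--Usher Lagrangian} $\cp_{k,m}(r)$ is the lift of the circle $\{2\pi|p|=r\}$. Its \emph{Chekanov counterpart} $\ch_{k,m}(a)$ is the lift of the boundary of a disk of area $a/2$ (of area $a$ if $k=0$). Reduction on $T^*\RP^n$ defines analogous Lagrangians there, see \cite[\S3.4]{BP1}.

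Let $Q^n=\{\sum z_j^2=0\}\subset\CP^{n+1}$, with lines of area $2\pi$. The map $(q,p)\mapsto[\sqrt{1-|p|^2}:p+iq]$ identifies $D^*S^n$ with $Q^n\setminus\{z_0=0\}$. This places both Lagrangians in $Q^n$ for $r,a\in(0,2\pi)$. For $k\geq1$ they are monotone in $Q^n$ exactly at the sizes
\[
r_*=\frac{2\pi(n-1)}n,\qquad a_*=\frac{4\pi}n .
\]

\begin{TheoremA}\label{A}
Let $r,a\in(0,2\pi)$. The Lagrangians $\cp_{k,m}(r),\ch_{k,m}(a)\subset Q^n$ are
\begin{enumerate}
\item smoothly isotopic if and only if $k=0$, or $k$ and $m$ are odd;
\item Lagrangian isotopic if and only if $k=0$, or $k=1$ and $m$ is odd;
\item Hamiltonian isotopic if and only if either
\begin{itemize}
\item $k=0$ and $r+a=2\pi$, or
\item $k=1$, $m\geq3$ is odd, and $(r,a)=(r_*,a_*)$.
\end{itemize}
\end{enumerate}
\end{TheoremA}

Part (2) answers the question in \cite[\S4.2]{BP1}. The main new statement is the last bullet point: there are two families of Lagrangian copies of $T^2\times S^m$ which meet, up to Hamiltonian isotopy, in their monotone members and nowhere else. For $m=1$ the monotone members are distinct \cite{BP2}.

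In cotangent bundles, Lagrangian and Hamiltonian isotopy are decided in \cite[Theorem A]{BP1}. We add the smooth case.

\begin{TheoremA}\label{B}
For all sizes, $\cp_{k,m}$ and $\ch_{k,m}$ are smoothly isotopic
\begin{itemize}
\item in $T^*S^n$ if and only if $m$ is odd and $k$ is odd or zero;
\item in $T^*\RP^n$ if and only if $k$ and $m$ are odd.
\end{itemize}
\end{TheoremA}

Oakley--Usher \cite{OU16} asked whether the monotone Lagrangians $\cp_{k,m}(r_*)\subset Q^n$ with $k\geq1$ are displaceable. The torus $\cp_{1,1}(r_*)$ is not \cite[Theorem B]{BP2}, and Lou--Zhang \cite{LZ} list all other cases as open. Our construction answers the question for $k=1$.

\begin{TheoremA}\label{C}
For every $m\geq2$, the Lagrangian $\cp_{1,m}(r_*)\subset Q^{m+2}$ is displaceable.
\end{TheoremA}

We do not decide displaceability for $k\geq2$.

\subsection{Construction}
For $k=1$ we move both monotone Lagrangians into a domain of $T^*S^1\times\C^{m+1}$. There $\ch_{1,m}$ is the product of the zero section with the Chekanov Lagrangian $C\cong S^1\times S^m$. For odd $m$, the Lagrangian $\cp_{1,m}$ is the suspension of $C$ by a unitary loop making $(m+1)/2$ turns.

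To undo these turns we concentrate them in one coordinate. Over part of $S^1$ we then deform $C$ into the product of a round circle and a Whitney sphere. Turning that coordinate leaves this product unchanged, so the turns disappear. The deformed slices have double points, but these are separated in the cotangent direction if the Whitney sphere grows fast enough. The difficulty is that the whole isotopy has to fit into the quadric. By estimate \eqref{eq:cost}, it fits for all odd $m\geq3$.

\subsection{Relation to earlier work}
The following parts of Theorem~\ref{A} are due to Brendel--Piccirilli \cite[Theorem B]{BP1}:
\begin{itemize}
\item the case $k=0$;
\item the distinction by homology when $k\geq1$ and one of $k,m$ is even;
\item the absence of a Lagrangian isotopy for odd $m\geq k\geq3$;
\item the Lagrangian isotopy for $k=m=1$.
\end{itemize}
They also prove that no symplectomorphism relates the monotone tori in $Q^3$ \cite[Theorem A]{BP2}. Our treatment of the non-monotone tori follows their method, and the isotopies in Theorem~\ref{B} extend their argument for $k=m=1$. For smooth isotopy of Lagrangian copies of $S^1\times S^{n-1}$ in $\R^{2n}$, see Nemirovski \cite{Nem}.

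Several of our tools are classical. The chart $\Phi_1$ is an instance of the symplectic duality of Di Scala--Loi \cite{DL08}. Proposition~\ref{prop:probe} uses a symmetric probe \cite{McD11,ABM14,Bre23}. The slices of \S\ref{ssec:whitney} are variants of constructions of Audin--Lalonde--Polterovich \cite{ALP94} and Mohnke \cite{Moh01}, and the use of nested rectangles goes back to Traynor \cite{Tra95}. As in \cite{LZ}, displacement is achieved by leaving a level set of a moment map.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} provides two Darboux charts and a criterion for an isotopy to fit into one of them. Section~\ref{sec:constr} builds the Hamiltonian isotopy and proves Theorem~\ref{C}. Section~\ref{sec:comp} proves Theorems~\ref{B} and~\ref{A}.

\subsection*{Notation and conventions}
We put $S^1=\R/\Z$. On $\C^d$ we use the Liouville form $\lambda=\frac1{2\pi}\operatorname{Im}(\bar z\cdot dz)$, where the dot is the complex bilinear product. We write $\lambda(f)$ for $f^*\lambda$, and $\B(c)=\{|z|^2<c\}$. Thus $\B(c)\subset\C$ has area $c$. A Lagrangian isotopy is \emph{exact} if the periods of the Liouville form stay constant. An exact isotopy of closed Lagrangians in a chart extends to a Hamiltonian isotopy of the ambient manifold.

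\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:constr} we take $k=1$ and $m\geq2$. We set $l=(m+1)/2$, so that $n=2l+1$.

\subsection{The reduced space}\label{ssec:red}
Rescale $Q^n$ so that lines have area $n$. The zero level of the moment map of $G$ consists of the points $[z_0:\alpha x:\alpha'y]\in Q^n$ with $x\in S^1\subset\R^2$ and $y\in S^m$. The map $[z_0^2:\alpha^2:\alpha'^2]$ identifies its quotient with a projective line. Let $P_0,P_1,P_2$ be the points of this line where the respective coordinate vanishes. Over their complement, which is a smooth symplectic surface, the stabilizer is $\SO(m)$. Over $P_0$ it is a $\Z_2$-extension of $\SO(m)$, and over $P_1,P_2$ it has larger dimension.

By \cite[\S\S3.2, 3.3]{BP1}, the monotone Lagrangians are the lifts of the boundaries of
\begin{itemize}
\item a disk of area $\frac12$ which surrounds $P_0$ and misses $P_1,P_2$, for $\cp_{1,m}(r_*)$;
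\item a disk of area $1$ which misses all three points, for $\ch_{1,m}(a_*)$.
\end{itemize}
Two disks of the same kind have Hamiltonian isotopic boundaries in the punctured surface. Hence these descriptions determine both Lagrangians up to Hamiltonian isotopy.

\subsection{Two Darboux charts}\label{ssec:charts}
Until the end of the proof of Lemma~\ref{lem:charts}, let lines have area $1$. Then $Q^n$ is the quotient of the set of unit null vectors in $\C^{n+2}$, with the form induced by $d\lambda$. For $d\geq2$, consider the Lie ball
\[
\mathcal D=\{z\in\C^d:\ |z|^2<2,\ \ 1-|z|^2+\tfrac14|z\cdot z|^2>0\}\supset\B(1),
\]
and on it the maps
\[
A=\sqrt{1-|z|^2+\tfrac14|z\cdot z|^2},\qquad B=\tfrac12z\cdot z,\qquad
W=\frac{(1+A)z-B\bar z}{\sqrt{2-|z|^2+2A}} .
\]
They satisfy
\begin{equation}\label{eq:ABW}
\begin{gathered}
W\cdot W=2AB,\qquad A^2+|B|^2+|W|^2=1,\\
A^2-|B|^2=1-|z|^2,\qquad \lambda(B)+\lambda(W)=\lambda(z).
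\end{gathered}
\end{equation}
To see this, write $z=\mu f+\nu\bar f$ with $\mu,\nu\in\C$ and $f$ a unit null vector. Then $\mathcal D$ is given by $|\mu|,|\nu|<1$. With $c_\mu=\sqrt{1-|\mu|^2}$ we find
\[
A=c_\mu c_\nu,\qquad B=\mu\nu,\qquad W=c_\nu\mu f+c_\mu\nu\bar f .
\]
This gives the first three identities. The fourth follows from $\lambda(\mu\nu)=|\nu|^2\lambda(\mu)+|\mu|^2\lambda(\nu)$ and
\begin{equation}\label{eq:null}
\lambda(\mu f+\nu\bar f)=\lambda(\mu)+\lambda(\nu)+(|\mu|^2-|\nu|^2)\lambda(f).
\end{equation}
Moreover $(A,B,W)$ determines $z$. Indeed it determines $|z|$, and the real linear map $z\mapsto(1+A)z-B\bar z$ is invertible because $|B|<1$.

Split $\C^{n+2}=\C\oplus\C^2\oplus\C^{m+1}$ according to $G$, and fix a unit null vector $f_0\in\C^2$. For $Z=(w,z)\in\C\oplus\C^{m+1}$ define
\begin{align*}
\widehat\Phi_1(Z)&=A(Z)f_0-B(Z)\bar f_0+W(Z),&& Z\in\mathcal D,\\
\widehat\Phi_2(Z)&=A(z)f-B(z)\bar f+W(z),&& \tfrac12|w|^2+|z|^2<1,
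\end{align*}
where $f=\widehat\Phi_1\bigl(w/\sqrt{1-|z|^2},0\bigr)\in\C\oplus\C^2$. By \eqref{eq:ABW} these are unit null vectors. Let $\Phi_1,\Phi_2$ be the induced maps to $Q^n$. For a unit null vector $V$, put $J[V]=|V\cdot\bar f_0|^2-|V\cdot f_0|^2$. This is a moment map for $\SO(2)$.

\begin{lemma}\label{lem:charts}
The maps $\Phi_1,\Phi_2$ are symplectic embeddings with $J\circ\Phi_i=1-|Z|^2$. They are $G$-equivariant, where $\SO(2)$ acts on $Z$ by scalar multiplication. If $L\subset\B(1)$ is a closed Lagrangian, then $\Phi_1(L)$ and $\Phi_2(L)$ are Hamiltonian isotopic.
\end{lemma}

\begin{proof}
By \eqref{eq:ABW} and \eqref{eq:null}, we have $\lambda(\widehat\Phi_1)=\lambda(Z)$ and
\[
\lambda(\widehat\Phi_2)=(1-|z|^2)\lambda(f)+\lambda(z)=\lambda(w)+\lambda(z).
\]
The map $\Phi_1$ is injective because $A>0$ fixes the phase. For $\Phi_2$ we have $A>|B|$, so the real and imaginary parts of $Af-B\bar f$ span the same oriented plane as those of $f$. Thus $\Phi_2(Z)$ determines $[f]$, hence $f$, hence $(A,B,W)$, hence $Z$.

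Equivariance follows because $(A,B,W)$ is multiplied by $(1,e^{4\pi it},e^{2\pi it})$ when the argument is multiplied by $e^{2\pi it}$. The moment maps $J\circ\Phi_i$ and $1-|Z|^2$ therefore differ by a constant, and they agree at $Z=0$.

The set $\{J>0\}$ is connected, being a superlevel set of the moment map of a circle action. In it, $\Phi_1(\B(1))$ is open, and it is closed because $J\circ\Phi_1=1-|Z|^2$. So the two sets coincide. Hence $\varphi=\Phi_1^{-1}\Phi_2$ is defined on $\B(1)$ and preserves $|Z|$. The symplectic embeddings $Z\mapsto\varphi(sZ)/s$ of $\B(1)$ into itself join $\varphi$ to a unitary map, which can be joined to the identity. Along this path the images of $L$ form an exact isotopy.
\end{proof}

From now on lines have area $n$ again. We dilate the domains of $\Phi_1,\Phi_2$ by $\sqrt n$ and scale $J$ so that $J\circ\Phi_i=n-|Z|^2$. Give $T^*S^1\times\C^{m+1}$ the Liouville form $p\,dt+\lambda$. We regard
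\[
\cU=\{(t,p,z)\in T^*S^1\times\C^{m+1}:\ |p|+|z|^2<n\}
\]
as a subset of $Q^n$ through the symplectic embedding
\begin{equation}\label{eq:U}
(t,p,z)\longmapsto\Phi_2\bigl(e^{2\pi it}\sqrt{n+p-|z|^2},\ e^{2\pi it}z\bigr).
\end{equation}
On $\cU$ we have $J=-p$, and $\SO(2)$ acts by translating $t$.

\subsection{Tubes and their length}
A \emph{tube} is a closed embedded Lagrangian in $T^*S^1\times\B(n)$ on which $t$ is a submersion. Its \emph{length} is
\[
\int_0^1\max\frac{|p|}{n-|z|^2}\,dt,
\]
where the maximum is taken over the part of the tube above $t$.

\begin{lemma}\label{lem:length}
Two tubes in $\cU$ which are joined by an exact isotopy through tubes of length less than $1$ are joined by an exact isotopy in $\cU$.
\end{lemma}

\begin{proof}
The integrand is continuous in $t$ and in the isotopy parameter. So there is a smooth family of functions $g$ on $S^1$ which are strictly larger than the integrand and have integral $1$. At both ends of the isotopy we may take $g=1$. The maps $(t,p,z)\mapsto(\int_0^tg,\ p/g(t),\ z)$ preserve the Liouville form and send the tubes into $\cU$.
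\end{proof}

\section{Construction}\label{sec:constr}

Fix a small $\eps>0$. Constants in $O(\eps)$ depend only on $n$. Put $\rho_0=2+\eps$ and choose $\vartheta\in(1/\rho_0,1/2)$. The sector
\[
\cS=\{\zeta=\sqrt u\,e^{2\pi i\phi}:\ 0<u<\rho_0,\ |\phi|<\vartheta/2\}
\]
is convex and has area $\rho_0\vartheta>1$. Let $\Gamma\subset\cS$ be an embedded circle enclosing area $1$. Any two such circles are Hamiltonian isotopic in $\cS$, so the choice will not matter. Set
\[
C=\{\zeta\xi:\ \zeta\in\Gamma,\ \xi\in S^m\}\subset\C^{m+1}.
\]

\subsection{The monotone Lagrangians as tubes}

\begin{proposition}\label{prop:probe}
In $Q^n$, the Lagrangians $\ch_{1,m}(a_*)$ and $\cp_{1,m}(r_*)$ are Hamiltonian isotopic to the following tubes in $\cU$, respectively:
\[
L_0=\{(t,0,z):z\in C\},\qquad
L_1=\{(t,\tfrac12|z|^2-l,\ e^{-\pi it}z):z\in C\}.
\]
\end{proposition}

\begin{proof}
The set $\{(t,0,\zeta\xi):\zeta\in\cS\}$ is a union of $G$-orbits in the zero level, all with stabilizer $\SO(m)$. Its quotient is $\cS$ with the standard area form. The claim about $L_0$ now follows from \S\ref{ssec:red}.

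For $L_1$ we use the chart $\Phi_1$. Its dilated domain is given by $|Z|^2<2n$ and $|Z\cdot Z|^2>4n(|Z|^2-n)$. It contains the $G$-invariant set
\[
\bigl\{e^{2\pi it}\bigl(w,\sqrt{n-|w|^2}\,\xi\bigr):\ |w|\leq1,\ \xi\in S^m\bigr\},
\]
on which $|Z|^2=n$ and $|Z\cdot Z|\geq n-2$. This set lies in the zero level. Its quotient is $\{|w|\leq1\}/\pm1$, which has area $\frac12$. The stabilizer is $\SO(m)$ for $w\neq0$, and $w=0$ lies over $P_0$. By \S\ref{ssec:red}, the part $\{|w|=1\}$ represents $\cp_{1,m}(r_*)$.

For an embedded circle $\Gamma'\subset\B(l+1)\subset\C$ put
\[
N(\Gamma')=\Bigl\{\Bigl(e^{2\pi it}w,\ e^{\pi it}\sqrt{2(l+1-|w|^2)}\,\xi\Bigr):\ t\in\R,\ w\in\Gamma',\ \xi\in S^m\Bigr\}.
\]
The second component determines $t$ modulo $1$, so $N(\Gamma')$ is embedded. The Liouville form restricts to $\lambda(w)+(l+1)dt$. Hence an isotopy of $\Gamma'$ with constant enclosed area gives an exact Lagrangian isotopy.

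All $N(\Gamma')$ lie in the domain of $\Phi_1$. Indeed, with $y=1-|w|^2\leq1$ we have $|Z|^2=n+y$, so there is nothing to check for $y<0$. For $y\geq0$ we use $n\geq4$ to get
\[
|Z\cdot Z|^2\geq(n-2+3y)^2>4ny .
\]

If $\Gamma'$ is the unit circle, then $N(\Gamma')$ is the above representative of $\cp_{1,m}(r_*)$. Now let $\Gamma'$ be the image of $\Gamma$ under the area-preserving embedding $\zeta\mapsto\sqrt{l+1-u/2}\,e^{-4\pi i\phi}$ of $\cS$. Replacing $t$ by $t+2\phi$ gives
\[
N(\Gamma')=\Bigl\{\Bigl(e^{2\pi it}\sqrt{l+1-\tfrac12|z|^2},\ e^{\pi it}z\Bigr):z\in C\Bigr\}.
\]
On this set $|Z|^2<l+2+\eps/2<n$, because $l\geq\frac32$. By Lemma~\ref{lem:charts} we may therefore replace $\Phi_1$ by $\Phi_2$. In the coordinates \eqref{eq:U} the result is $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
On $L_1$ we have $J=l-\frac12|z|^2>0$. An element of $\SO(n+2)$ exchanging $f_0$ and $\bar f_0$ acts on $Q^n$ by a Hamiltonian diffeomorphism and changes the sign of $J$. It therefore displaces $L_1$.
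\end{proof}

\subsection{Whitney slices}\label{ssec:whitney}
Write $\xi=(\xi_0,\xi')\in S^m\subset\R\times\R^m$. For $\delta\geq0$ the map
\[
\Lambda_\delta(\xi)=\frac{e^{i\delta\xi_0/(1+\delta^2)}}{\sqrt{1+\delta^2}}\,(\delta-i\xi_0,\,-i\xi')
\]
is an immersion into the unit sphere of $\C^{m+1}$ with $\lambda(\Lambda_\delta)=0$. For $\delta>0$ we can write
\[
\Lambda_\delta=e^{2\pi i\kappa}\bigl(\sqrt{1-|\eta|^2},\,\eta\bigr),\qquad
2\pi\kappa=\frac{\delta\xi_0}{1+\delta^2}-\arctan\frac{\xi_0}\delta ,
\]
with $\eta\colon S^m\to\B(1)\subset\C^m$. Then $\lambda(\eta)=-d\kappa$, and so $\eta$ is an immersion.

The map $\eta$ is a Whitney sphere: it identifies the poles $\xi_0=\pm1$ and no other points. Indeed, $\eta$ determines $\xi'/(\delta-i\xi_0)$, which determines $\xi$ unless $\xi'=0$. The function $\kappa$ is monotone in $\xi_0$. At the poles it takes the values $\mp\vartheta_\delta/2$, where
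\[
\pi\vartheta_\delta=\arctan\frac1\delta-\frac\delta{1+\delta^2}.
\]
The number $\vartheta_\delta$ decreases from $\vartheta_0=\frac12$ to $0$ as $\delta$ grows. Fix $\delta_0$ with $\vartheta_{\delta_0}=\vartheta$, and from now on let $\kappa,\eta$ belong to $\delta_0$.

For $\rho>0$ define
\[
\Theta_\rho\colon\B(\rho)\times S^m\to\C\times\C^m,\qquad
\Theta_\rho(\zeta,\xi)=\bigl(e^{-2\pi i\kappa(\xi)}\zeta,\ \sqrt{\rho-|\zeta|^2}\,\eta(\xi)\bigr).
\]
Then
\begin{equation}\label{eq:Theta}
|\Theta_\rho|^2\leq\rho,\qquad\lambda(\Theta_\rho)=\lambda(\zeta)-\rho\,d\kappa ,
\end{equation}
and the second identity also holds if $\rho$ is a variable. The kernel of $d\Theta_\rho$ is thus tangent to $S^m$, so $\Theta_\rho$ is an immersion. Two distinct points have the same image only if their $\xi$-components are the two poles and their $\zeta$-components differ by a factor $e^{\pm2\pi i\vartheta}$. This cannot happen for $\zeta$-components in $\cS$. Hence
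\[
C'=\Theta_{\rho_0}(\Gamma\times S^m)
\]
is an embedded Lagrangian.

\begin{lemma}\label{lem:convert}
The Lagrangians $C$ and $C'$ are joined by an exact isotopy in $\B(3)$.
\end{lemma}

\begin{proof}
First rotate $C$ to $-iC$. Then follow $C_\delta=\{\zeta\Lambda_\delta(\xi):\zeta\in\Gamma\}$ for $\delta\in[0,\delta_0]$. The Liouville form restricts to $\lambda(\zeta)$. A double point would require two points of $\cS$ whose angles $\phi$ differ by $\pm\vartheta_\delta$ modulo $1$. This is impossible since $\vartheta\leq\vartheta_\delta\leq\frac12$.

Next consider $\R^2\times\C^m\ni(v,\psi,z')$ with the Liouville form $v\,d\psi+\lambda$. For $\tau\in[0,1]$ and $(\zeta,\xi)\in\Gamma\times S^m$ put
\[
E_\tau(\zeta,\xi)=\bigl((1-\tau|\eta|^2)u,\ \ \phi+\kappa,\ \ e^{2\pi i\tau(\phi+\kappa)}\sqrt u\,\eta\bigr).
\]
The map $E_0$ is an embedding, since $\kappa$ differs by $\vartheta$ at the poles. The map $E_\tau$ is its composition with the diffeomorphism $(v,\psi,z')\mapsto(v-\tau|z'|^2,\psi,e^{2\pi i\tau\psi}z')$. Each $E_\tau$ pulls the Liouville form back to $u\,d\phi$. On its image,
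\begin{equation}\label{eq:rect}
|\psi|<\tfrac12,\qquad(1-\tau)|z'|^2<v<\rho_0-\tau|z'|^2 .
\end{equation}
Consider the two area-preserving embeddings of $(0,\rho_0)\times(-\frac12,\frac12)$ into $\C$ given by
\[
\iota_+(v,\psi)=\sqrt v\,e^{2\pi i\psi},\qquad\iota_-(v,\psi)=\sqrt{\rho_0-v}\,e^{-2\pi i\psi}.
\]
The image of $(\iota_+\times\mathrm{id})E_1$ is $C_{\delta_0}$. The image of $(\iota_-\times\mathrm{id})E_0$ is $\Theta_{\rho_0}(\Gamma^*\times S^m)$, where $\Gamma^*$ is the image of $\Gamma$ under the area-preserving involution $(u,\phi)\mapsto(\rho_0-u,-\phi)$ of $\cS$. Isotoping $\Gamma^*$ to $\Gamma$ leads to $C'$. It remains to pass from $(\iota_+,E_1)$ to $(\iota_-,E_0)$ inside $\B(3)$.

Let $c_i=i\rho_0/3$. For $i=0,1,2$, let $R_i^\tau$ be the closed rectangle obtained from
\[
[(1-\tau)c_i,\ \rho_0-\tau c_i]\times[-\tfrac12,\tfrac12]
\]
by moving its sides inwards by $(i+1)\eps'$. These rectangles are strictly nested, and $R_0^\tau$ does not depend on $\tau$. By \eqref{eq:rect} and compactness, we can choose $\eps'>0$ so that every point of the image of $E_\tau$ with $|z'|^2\geq c_i$ projects into $R_i^\tau$.

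Call an area-preserving embedding $\iota\colon R_0^\tau\to\C$ \emph{$\tau$-admissible} if
\[
\iota(R_i^\tau)\subset\B(3-c_{i+1})\qquad\text{for }i=0,1,2 .
\]
In that case $(\iota\times\mathrm{id})E_\tau$ has image in $\B(3)$. For $\eps<\frac14$ we have $\rho_0-c_i<3-c_{i+1}$. Hence $\iota_+$ is $1$-admissible and $\iota_-$ is $0$-admissible. Since $R_i^\tau$ has area less than $\rho_0-c_i$, Moser's theorem also provides $\tau$-admissible embeddings for every $\tau$.

Any two $\tau$-admissible embeddings are isotopic through such embeddings. To see this, use Moser's theorem three times. First make them agree near $R_2^\tau$ by an area-preserving isotopy supported in $\B(3-c_3)$. Then make them agree near $R_1^\tau$ by one which is supported in $\B(3-c_2)$ and fixes the image of $R_2^\tau$. Finally make them agree on $R_0^\tau$ by one which is supported in $\B(3-c_1)$ and fixes the image of $R_1^\tau$. Each step preserves all three conditions.

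Admissibility of a fixed $\iota$ is an open condition on $\tau$. We can thus pass from $\tau=1$ to $\tau=0$ in finitely many steps, changing $\tau$ and $\iota$ in turn. The only period of the Liouville form equals $1$ throughout.
\end{proof}

We also need an economical deformation of $\Gamma$ into the unit circle.

\begin{lemma}\label{lem:curves}
For a suitable $\Gamma$, there are smooth families of embeddings $\gamma_s\colon S^1\to\B(\rho_0)$ and of functions $h_s\colon S^1\to\R$, for $s\in[0,1]$, such that
\begin{enumerate}
\item $\gamma_0$ parametrizes $\Gamma$ and $\gamma_1$ parametrizes the unit circle;
\item the form $\lambda(\gamma)+h\,ds$ on $[0,1]\times S^1$ is closed;
\item $|h|\leq K$ with $K=\frac14+O(\eps)$, and $\bigl||\gamma_s|^2-1\bigr|\leq1-s+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\rho'\in(1/\vartheta,\rho_0)$. The convex sector $\cS\cap\B(\rho')$ has area greater than $1$. So it contains smooth convex circles $\Gamma$ which enclose area $1$ and pass arbitrarily close to $0$. After an arbitrarily short translation, such a circle surrounds $0$ and still lies in $\B(\rho_0)$. The function $h$ belonging to the translation can be taken to be of the order of its length.

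By convexity the translated circle has the form $\{u=F(\phi)\}$, with $0<F<\rho_0$ and $\int_0^1F=1$. Continue with the circles
\[
u=1+(1-s)(F(\phi)-1),
\]
parametrized by $\phi$. For these, (2) holds if $h$ is a primitive of $1-F$. Its oscillation is at most
\[
\int_0^1(F-1)_+\leq\Bigl(1-\frac1{\rho_0}\Bigr)\int_0^1F=\frac12+O(\eps).
\]
So we can choose $h$ with $|h|\leq\frac14+O(\eps)$. Now concatenate the two families smoothly. Perform a translation of length at most $\eps^2$ during $s\in[0,\eps]$, and run through the second family during $s\in[\eps,1]$ with speed at most $1+O(\eps)$.
\end{proof}

\subsection{Untwisting}

\begin{proposition}\label{prop:untwist}
If $m\geq3$ is odd, then $L_1$ and $L_0$ are joined by an exact isotopy in $\cU$.
\end{proposition}

\begin{proof}
Now $l\geq2$ is an integer and $n\geq5$.

\smallskip\noindent\emph{Step 1: Concentrating the turns in one coordinate.}
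Let $U_t$ be a loop in $\mathrm U(m+1)$ with $\dot U_t=-2\pi i\,U_tH_t$, and let $N\subset\B(n)$ be a closed Lagrangian. On the suspension
\[
\Sigma(U,N)=\{(t,\ \langle H_tz,z\rangle-l,\ U_tz):z\in N\}
\]
the Liouville form restricts to $\lambda(z)-l\,dt$. Hence homotopies of $U$ and exact isotopies of $N$ induce exact isotopies of $\Sigma(U,N)$.

Let $I$ be an orthogonal complex structure on $\R^{2l}$. Then $\Pi=\frac12(1+iI)$ is a Hermitian projection of rank $l$ on $\C^{2l}$. Put
\[
U_t=e^{-2\pi it\Pi}=e^{-\pi it}e^{\pi tI}.
\]
The rotations $e^{\pi tI}$ preserve $C$, and $\langle\Pi z,z\rangle=\frac12|z|^2$ on $C$. Therefore $L_1=\Sigma(U,C)$.

Move $C$ to $C'$ by Lemma~\ref{lem:convert}. The suspensions stay in $\cU$, because $-l\leq p\leq|z|^2-l$ and $|z|^2<3$ give
\[
|p|+|z|^2<\max\{l+3,\ 6-l\}\leq2l+1 .
\]
Next write $\Pi$ as a sum of mutually orthogonal rank one projections $\Pi_1,\dots,\Pi_l$, so that $U_t=\prod_je^{-2\pi it\Pi_j}$. Move each $\Pi_j$ through rank one projections to the projection onto the first coordinate. During this homotopy $H_t$ is a sum of $l$ rank one projections. Since $C'\subset\{|z|^2\leq\rho_0\}$, we get
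\[
|p|+|z|^2\leq l(1+\eps)+2+\eps<2l+1 .
\]
We arrive at the following tube in $\cU$:
\[
L_1'=\bigl\{\bigl(t,\ l(|\zeta|^2-1),\ \Theta_{\rho_0}(e^{-2\pi ilt}\zeta,\xi)\bigr):\ \zeta\in\Gamma,\ \xi\in S^m\bigr\}.
\]
Similarly, Lemma~\ref{lem:convert} joins $L_0$ to $L_0'=\{(t,0,z):z\in C'\}$ in $\cU$. By Lemma~\ref{lem:length}, it suffices to join $L_1'$ to $L_0'$ by an exact isotopy through tubes of length less than $1$.

\smallskip\noindent\emph{Step 2: A family of tubes.}
Let $s\colon S^1\to[0,1]$, $\rho\colon S^1\to[\rho_0,n)$ and $\theta\colon S^1\to S^1$ be smooth functions of $t$. Let $L(s,\rho,\theta)$ be the image of the immersion of $S^1\times S^1\times S^m$ given by
\begin{equation}\label{eq:family}
\begin{gathered}
(t,y,\xi)\longmapsto\bigl(t,\ p,\ \Theta_\rho(e^{2\pi i\theta}\gamma_s(y),\xi)\bigr),\\
p=\dot s\,h_s(y)+\dot\theta\,\bigl(1-|\gamma_s(y)|^2\bigr)-\dot\rho\,\kappa(\xi).
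\end{gathered}
\end{equation}
By \eqref{eq:Theta}, the Liouville form pulls back to
\[
\bigl(\lambda(\gamma)+h\,ds\bigr)+d\theta-d(\rho\kappa).
\]
This form is closed. Its periods in the $y$- and $t$-directions are $1$ and $\deg\theta$. So every deformation of $(s,\rho,\theta)$ is exact. Note that $L_1'=L(0,\rho_0,-lt)$ and $L_0'=L(0,\rho_0,0)$.

We claim that \eqref{eq:family} is an embedding if, for every $t$,
\begin{equation}\label{eq:emb}
s(t)=0\qquad\text{or}\qquad\vartheta\dot\rho(t)>2K|\dot s(t)| .
\end{equation}
Suppose that two distinct points have the same $t$ and $z$. Then their $\xi$-components are the two poles, and their values of $\gamma_s$ differ by a factor $e^{\pm2\pi i\vartheta}$. If $s(t)=0$, this is impossible because $\Gamma\subset\cS$. Otherwise the middle terms of $p$ agree, and the two values of $p$ differ by at least $\vartheta\dot\rho-2K|\dot s|>0$. This proves the claim.

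\smallskip\noindent\emph{Step 3: The isotopy.}
Choose a smooth function $\sigma\colon S^1\to[0,1]$ which increases from $0$ to $1$ on $[0,\frac14]$, equals $1$ on $[\frac14,\frac12]$, decreases to $0$ on $[\frac12,\frac34]$, and vanishes on $[\frac34,1]$. Choose a smooth function $\varrho\colon S^1\to\R$ with
\[
\dot\varrho=\frac{2K}\vartheta|\dot\sigma|+\eps\qquad\text{on }[0,\tfrac34].
\]
We have $2K/\vartheta=1+O(\eps)$. We can therefore arrange that $\varrho$ increases on one arc and decreases on the complementary arc, and that
\[
\min\varrho=0,\qquad\max\varrho=2+O(\eps),\qquad\varrho=1+O(\eps)\ \text{ on }[\tfrac14,\tfrac12].
\]
Let $\theta_1\colon[0,1]\to\R$ be smooth, equal to $0$ on $[0,\frac14]$, decreasing on $[\frac14,\frac12]$, and equal to $-l$ on $[\frac12,1]$. For $\beta\in[0,1]$ put
\[
M_\beta(\theta)=L(\beta\sigma,\ \rho_0+\beta\varrho,\ \theta).
\]
Condition \eqref{eq:emb} holds, so these are tubes.

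On $[\frac14,\frac12]$, the tube $M_1(\theta_1)$ has $\dot s=0$ and $\gamma_s$ is the unit circle. There its image does not depend on $\theta_1$. Elsewhere $\theta_1$ is a locally constant integer. Thus $M_1(\theta_1)=M_1(0)$ as submanifolds. We obtain the exact isotopy
\[
L_1'=M_0(-lt)\ \rightsquigarrow\ M_0(\theta_1)\ \rightsquigarrow\ M_1(\theta_1)=M_1(0)\ \rightsquigarrow\ M_0(0)=L_0' .
\]
The first arrow interpolates linearly between $-lt$ and $\theta_1$, and the other two vary $\beta$.

\smallskip\noindent\emph{Step 4: The length estimate.}
Along the first arrow $\theta$ is monotone, so the length is at most $l(1+\eps)/(n-\rho_0)\leq\frac23+O(\eps)$.

For $M_\beta(\theta_1)$ and $M_\beta(0)$, we use $n-|z|^2\geq n-\rho$ and bound the three terms of $p$ separately.
\begin{itemize}
\item We have $|\dot\rho\kappa|\leq\frac14|\dot\rho|$. This term contributes both on the arc where $\rho$ increases and on the arc where it decreases.
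\item We have $|\dot sh|\leq K|\dot s|\leq\frac14\dot\rho$ where $\rho$ increases, and $\dot s=0$ elsewhere.
\item The term with $\dot\theta$ is supported in $[\frac14,\frac12]$. There $s=\beta$ and $\rho=2+\beta+O(\eps)$, so Lemma~\ref{lem:curves} bounds it by $|\dot\theta|(1-\beta+O(\eps))$.
\end{itemize}
The function $\rho$ ranges from $2+\eps$ to $2+2\beta+O(\eps)<n$. Hence the length is at most
\begin{equation}\label{eq:cost}
\frac34\log\frac{n-2}{n-2-2\beta}+\frac{l(1-\beta)}{n-2-\beta}+O(\eps).
\end{equation}
The first term is convex in $\beta$ and vanishes at $0$. Since $n\geq5$, it is at most $\frac34\beta\log3\leq0.83\,\beta$. The second term is at most $2(1-\beta)/(3-\beta)\leq1-\beta$, and it is at most $\frac23$ at $\beta=0$. The sum of the two terms is therefore less than $1$ on all of $[0,1]$. By compactness, all lengths are less than $1$ once $\eps$ is small enough.
\end{proof}

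\section{Comparison}\label{sec:comp}

We return to general $k,m$ and to the normalization of the introduction. Changing the size is a Lagrangian isotopy, so sizes matter only for Hamiltonian isotopy.

\subsection{Proof of Theorem~\ref{B}}
We begin with the obstructions. Let $k\geq1$ and let one of $k,m$ be even. Then the two Lagrangians in $T^*S^n$ have different homology groups \cite[Theorem A]{BP1}. They are the preimages of the Lagrangians in $T^*\RP^n$ \cite[\S3.4]{BP1}, so the latter are not smoothly isotopic either. The case $k=0$ in $T^*\RP^n$ is contained in \cite[Theorem A]{BP1}.

Now let $k=0$ and let $m$ be even. The projection of $\cp_{0,m}\cong S^1\times S^m$ to $S^n$ is
\[
(t,y)\longmapsto(\cos2\pi t,\ y\sin2\pi t).
\]
Its generic fibre is an orbit of the involution $(t,y)\mapsto(-t,-y)$, which preserves orientation. So the degree is $\pm2$. On the other hand, $\ch_{0,m}$ bounds a copy of $D^2\times S^m$ in $T^*S^n$. The two Lagrangians are thus not homologous.

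To construct the isotopies, take small sizes. Identify $D^*S^n$ with the affine quadric $\{z\cdot z=1\}\subset\C^{k+1}\times\C^{m+1}$ by $z=(q-ip)/\sqrt{1-|p|^2}$. For odd $d$, an orthogonal complex structure on $\R^{d+1}$ gives coordinates $\C^{d+1}=\C^{(d+1)/2}\times\C^{(d+1)/2}$. In these coordinates the real unit vectors are $(x,\bar x)/\sqrt2$ with $|x|=1$, and the quadratic form is twice the bilinear product of the two components. For $(c,b)\in(\C\times\R)\setminus\{0\}$ put
\[
F^d(c,b)=\{(ux,v\bar x):\ |x|=1,\ u,v\in\C,\ 2uv=c,\ |u|^2-|v|^2=b\}\cong S^d .
\]
These spheres are the fibres of a smooth bundle, whose total space is the submanifold $(\C^2\setminus\{0\})\times_{S^1}S^d$ of $\C^{d+1}$. The quadratic form equals $c$ on $F^d(c,b)$, and $F^d(c,0)=\sqrt c\,S^d$.

Let $k,m$ be odd. The sets $F^k(c,b)\times F^m(1-c,b)$ fibre a submanifold of the affine quadric over
\[
(\C\times\R)\setminus\{(0,0),(1,0)\}.
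\]
Both Lagrangians are preimages of embedded circles in the plane $b=0$. Raise the first circle to the plane $b=1$, move it within that plane until it lies above the second circle, and lower it. Taking preimages gives a smooth isotopy. It is invariant under $z\mapsto-z$, so it descends to $T^*\RP^n$. For $k=0$ and odd $m$, the same argument applies in $T^*S^n$ to the sets $\{c\}\times F^m(1-c^2,b)$. \qed

\subsection{Proof of Theorem~\ref{A}}
The case $k=0$ is contained in \cite[Theorem B]{BP1}. We add one detail for $m=1$, where the area and Maslov classes do not separate $\ch_{0,1}(a)$ from $\ch_{0,1}(2\pi-a)$. For $a<\pi$ the first torus is displaceable. The second is Hamiltonian isotopic to $\cp_{0,1}(a)$, which is one of the non-displaceable tori of Fukaya--Oh--Ohta--Ono \cite{FOOO12}.

Let $k\geq1$. If one of $k,m$ is even, the Lagrangians are not diffeomorphic. If both are odd, they are smoothly isotopic in $D^*S^n\subset Q^n$ by the proof of Theorem~\ref{B}. This proves (1).

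By \cite[Theorem B]{BP1}, they are not Lagrangian isotopic for odd $m\geq k\geq3$, and they are Lagrangian isotopic for $k=m=1$. For $k=1$ and odd $m\geq3$, Propositions~\ref{prop:probe} and~\ref{prop:untwist} show that $\cp_{1,m}(r_*)$ and $\ch_{1,m}(a_*)$ are Hamiltonian isotopic. Varying the sizes completes the proof of (2).

It remains to exclude all other Hamiltonian isotopies for $k=1$ and odd $m$. For a Lagrangian $L\subset Q^n$, two homomorphisms on $\pi_2(Q^n,L)$ descend to $\pi_1(L)$. One is the Maslov class $m_L$ modulo $2n$, and the other is
\[
d_L=\omega-\frac\pi n\,m_L .
\]
Both are preserved by symplectomorphisms.

For each of our Lagrangians there is a surjection $\chi\colon\pi_1(L)\to\Z$ with the following property, see \cite[Proposition 5.1]{OU16} and \cite[\S3.3]{BP1}. A disk in $D^*S^n$ with boundary $\gamma$ has area and Maslov index
\[
\chi(\gamma)\cdot(r/2,\ n-1)\ \text{ for }\cp_{1,m}(r),\qquad
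\chi(\gamma)\cdot(a/2,\ 2)\ \text{ for }\ch_{1,m}(a).
\]
Thus $d_L$ equals $\frac12(r-r_*)\chi$ in the first case and $\frac12(a-a_*)\chi$ in the second.

Suppose that a symplectomorphism maps one Lagrangian to the other, and that $(r,a)\neq(r_*,a_*)$. Then $d_L\neq0$ for both, so the two surjections $\chi$ correspond up to sign. Comparing Maslov classes gives $n-1\equiv\pm2$ modulo $2n$. This forces $n=3$ and the positive sign. Since $r_*=a_*$ for $n=3$, it also forces $r=a$. This proves (3) for $m\geq3$.

Finally let $k=m=1$ and $r=a$. The monotone case $r=4\pi/3$ is \cite[Theorem A]{BP2}. For the other sizes we use the symplectic invariant $\Psi$ of Shelukhin--Tonkonog--Vianna \cite{STV24}, and the following facts from \cite[\S\S2.2, 2.3]{BP2}. Let $x=2\pi|p|$, and let $(b_1,b_2)$ be the moment map of $\SO(2)\times\SO(2)$.
\begin{itemize}
\item Away from the zero section, $(b_1,b_2,x)$ is a toric fibration of $Q^3$ over the pyramid $|b_1|+|b_2|\leq x\leq2\pi$. The fibre over $(0,0,r)$ is $\cp_{1,1}(r)$.
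\item On interior fibres,
\begin{equation}\label{eq:psi1}
\Psi=\min\bigl\{\tfrac12(x-|b_1|-|b_2|),\ 2\pi-x\bigr\}.
\end{equation}
\item For $b_1b_2\neq0$, the part $\{x<2\pi\}$ of the reduced space at $(b_1,b_2)$ is a smooth disk. In it, the level circle of $x$ encloses area $\frac12(x-|b_1|-|b_2|)$.
\end{itemize}

The small Lagrangian deformations of $\ch_{1,1}(r)$ are, up to Hamiltonian isotopy, lifts of circles of area $y$ close to $r/2$ from the reduced spaces at small $(b_1,b_2)$. Here $(b_1,b_2,y)$ are affine coordinates for the flux. If $b_1b_2\neq0$, such a circle is Hamiltonian isotopic to a level circle of $x$. On this open dense set of deformations we obtain
\begin{equation}\label{eq:psi2}
\Psi=\min\bigl\{y,\ 2\pi-2y-|b_1|-|b_2|\bigr\}.
\end{equation}
A symplectomorphism between the two tori would identify the germ of \eqref{eq:psi1} at $(0,0,r)$ with the germ of \eqref{eq:psi2} at $(0,0,r/2)$, by an affine map and on a dense set. But for $r<4\pi/3$ only the second germ is affine, and for $r>4\pi/3$ only the first one is. Hence no such symplectomorphism exists. \qed

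\end{document}
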